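\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{theore}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{rrema}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand\au{\underline{A}}
\newcommand\cu{\underline{C}}
\newcommand\du{\underline{D}}
\newcommand\eu{\underline{E}}
\newcommand\hu{\underline{H}}
\newcommand\hw{\underline{Hw}}
\newcommand\tm{\widetilde{M}}
\newcommand\obj{\operatorname{Obj}}
\newcommand\mo{\operatorname{Mor}}
\newcommand\id{\operatorname{id}}
\newcommand\nat{\operatorname{Hom}_{\au}}

\begin{document}

\title{On additive localizations and weight structures: a short proof of the Bondarko--Sosnilo theorem}
\author{Claude}
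\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a set of morphisms in a small additive category $\au$. Bondarko and Sosnilo proved that the non-commutative localization $\au[S^{-1}]_{add}$ is a full subcategory of the Verdier quotient of $K^b(\au)$ by the cones of elements of $S$. They also extended this result to hearts of weight structures. We deduce both statements from one observation: the Yoneda lemma for $\au$ remains valid in the quotient, as long as it is applied to functors that invert $S$. The proof needs only cones and the definition of morphisms in a Verdier quotient. It avoids weak weight decompositions, calculations with triangular matrices, weight complexes, infinite coproducts, and enhancements.
\end{abstract}

\tableofcontents

\section*{Introduction}

Suppose that an additive category $\au$ is a full subcategory of a triangulated category $\cu$, and let $S\subset\mo(\au)$. One can make the elements of $S$ invertible by killing their cones in $\cu$. Two questions arise.

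(i) Is this the universal way to invert $S$ by an additive functor out of $\au$, in the sense of Cohn's localization of rings \cite{cohn}?

(ii) If $\au$ is the heart of a weight structure, does the quotient inherit this structure?

Bondarko and Sosnilo \cite{bos} answered (i) positively for $\cu=K^b(\au)$, and answered both questions positively for hearts of weight structures. The purpose of this note is to give a simpler proof of their results. We treat the two settings together, since all we need to know about $\au$ is that it is {\it negative}: $\cu(X,Y[i])=0$ for all $X,Y\in\obj\au$ and $i>0$.

\begin{theore}\label{tmain}
Let $\au$ be a negative full additive subcategory of an essentially small triangulated category $\cu$, and let $S\subset\mo(\au)$. Let $\du\subset\cu$ be the triangulated subcategory generated by the cones of elements of $S$. Write $\hu$ for the full subcategory of $\eu=\cu/\du$ on the objects of $\au$, and $u:\au\to\hu$ for the restriction of the quotient functor $l:\cu\to\eu$.

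Then an additive functor $F:\au\to\au'$ has the form $G\circ u$ exactly when it inverts all elements of $S$. In this case the functor $G$ is unique, and it is additive.
\end{theore}

Thus $\hu$ is the {\it additive localization} $\au[S^{-1}]_{add}$. Every small additive category $\au$ is negative in $K^b(\au)$, and for $\cu=K^b(\au)$ the statement above is precisely Theorem 0.1 of \cite{bos}. Theorem 4.2.2 of ibid., on weight structures, is contained in our Theorem \ref{tw}. (We follow the numbering of the arXiv version of \cite{bos}.)

The idea is as follows. By definition, $\eu(X,Y)$ is the colimit of the groups $\cu(X,Y')$ over all ``denominators'' $Y\to Y'$. We make no attempt to bring a denominator to a normal form. Instead, we show that it can be dominated by an {\it admissible} one, that is, by one which functors inverting $S$ cannot distinguish from an isomorphism. This amounts to killing a morphism from an object of $\du$, and such a morphism can be killed one generator of $\du$ at a time. Passing to the colimit gives a Yoneda lemma for $\hu$, which yields the existence and the uniqueness of $G$ simultaneously.

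Here is the plan of the note. In \S\ref{snot} we fix notation and state the textbook facts on Verdier quotients that we use. The whole proof of Theorem \ref{tmain} is contained in \S\ref{sadm} and \S\ref{suniv}; in \S\ref{scomp} we compare it with earlier proofs. In \S\ref{sws} we derive the statements on weight structures directly from the axioms.

\begin{rrema}\label{rcredit}
The results of this note are those of \cite{bos}, up to the mild generalization to negative subcategories; our contribution is the proof. For rings, the answer to (i) is due to Neeman and Ranicki \cite{nr} and to Dwyer \cite{dwy}, who also considers rings with several objects.

Our argument is closest in spirit to that of Dwyer. The idea of building a localization by attaching cells goes back to Bousfield \cite{bou}; for Cohn localizations see \cite{vog} and \cite{dwy}. Its analogue for modules is the orthogonal reflection construction of \cite[\S1.C]{ar}. It is also a known device to recover a universal localization from the reflections of representable modules, as we do in \S\ref{suniv}; cf.\ \cite{gl}. What we add is that {\it finite} sequences of cell attachments are already cofinal among Verdier's denominators. This is why the argument can be carried out inside $\cu$ itself.
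\end{rrema}

\section{Notation and standard facts}\label{snot}

We write $C(X,Y)$ for morphism sets in a category $C$. All triangulated categories below are essentially small, and their subcategories are full. For classes of objects $P,Q$ of a triangulated category $\cu$, the notation $P\perp Q$ means that $\cu(X,Y)=0$ for all $X\in P$ and $Y\in Q$. We write $P^\perp$ for the largest $Q$ with this property, and ${}^\perp Q$ for the largest $P$.

Given a distinguished triangle $X\to Z\to Y\to X[1]$, we call $Z$ an {\it extension} of $Y$ by $X$. The objects of the triangulated subcategory {\it generated} by a class $B$ form the smallest class that contains $0$ and all shifts of elements of $B$ and is closed under extensions. The {\it Karoubi-closure} of a class of objects consists of all retracts of its elements.

Let $l:\cu\to\eu=\cu/\du$ be a Verdier quotient; it is the identity on objects. For $Y\in\obj\cu$ let $W_Y$ be the category of those $\cu$-morphisms $q:Y\to Y'$ for which $l(q)$ is invertible; its morphisms are commutative triangles under $Y$. The following two facts are part of the construction of $\eu$, and hold for any $\du$ (see \cite[\S2.1]{nee} and \cite[\S\S7.1, 10.2]{ks}).

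\medskip
(V1) We have $l(T)\cong 0$ if and only if $T$ is a retract of an object of $\du$.

(V2) The category $W_Y$ is filtered, and the maps $f\mapsto l(q)^{-1}\circ l(f)$ give an isomorphism
$$\varinjlim_{(q:Y\to Y')\in W_Y}\cu(X,Y')\cong\eu(X,Y),$$
natural in $X\in\obj\cu$.
\medskip

Recall also that a colimit over a filtered category may be computed over any full subcategory $J$ that is {\it cofinal}, i.e., such that every object admits a morphism into an object of $J$ (see \cite[\S3.2]{ks}).

An {\it $\au$-module} is an additive functor from $\au^{op}$ to abelian groups. We write $\nat(-,-)$ for natural transformations between $\au$-modules.

\section{Admissible morphisms and additive localizations}\label{smain}

In this section $\cu,\au,S,\du,\eu,\hu,l$, and $u$ are as in Theorem \ref{tmain}. We first find a convenient cofinal family of denominators, and then read off the universal property of $u$.

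\subsection{On a cofinal family of denominators}\label{sadm}

Fix a class $N\subset\obj\cu$ that is closed under finite direct sums and cones of morphisms, and satisfies
$$\obj\au\subset N,\qquad \obj\au\perp N[1].$$
Since $\au$ is negative, one can take $N=(\bigcup_{i<0}\obj\au[i])^\perp$. For $\cu=K^b(\au)$ the reader may prefer to think of complexes concentrated in degrees $\le0$. Note that $N[1]\subset N$, so $\obj\au[k]\perp N$ for all $k<0$.

For $Y\in\obj\cu$ let $h_Y$ be the $\au$-module $X\mapsto\cu(X,Y)$. For an $\au$-module $M$ we put
$$\tm(Y)=\nat(h_Y,M).$$
This is a contravariant additive functor on $\cu$, and by the Yoneda lemma its restriction to $\au$ is $M$. If $U\to V\to Z\to U[1]$ is distinguished and $U\in N$, then $h_{U[1]}=0$. Hence $h_U\to h_V\to h_Z\to0$ is exact, and so is
\begin{equation}\label{elex}
0\to\tm(Z)\to\tm(V)\to\tm(U).
\end{equation}

\begin{defi}\label{dadm}
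1. An $\au$-module $M$ is {\it local} if $M(s)$ is bijective for all $s\in S$.

2. A $\cu$-morphism $t$ between elements of $N$ is {\it admissible} if $l(t)$ is invertible and $\tm(t)$ is bijective for every local $M$.
\end{defi}

Clearly, elements of $S$, identities of elements of $N$, and compositions of admissible morphisms are admissible.

\begin{pr}\label{pkey}
Let $Y\in N$.

1. If $a:U\to V$ is admissible and $g\in\cu(U,Y)$, then there is an admissible $t:Y\to Y'$ such that $t\circ g$ factors through $a$.

2. If $l(T)\cong0$ and $f\in\cu(T,Y)$, then there is an admissible $t:Y\to Y'$ such that $t\circ f=0$.

3. Admissible morphisms form a cofinal full subcategory $J_Y$ of $W_Y$. Consequently, naturally in $X\in\obj\cu$ we have
\begin{equation}\label{ecolim}
\eu(X,Y)\cong\varinjlim_{(t:Y\to Y')\in J_Y}\cu(X,Y').
\end{equation}
\end{pr}

\begin{proof}
1. Choose a distinguished triangle
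$$U\xrightarrow{\binom{g}{-a}}Y\oplus V\xrightarrow{(t\ \ j)}Y'\to U[1].$$
Then $Y'\in N$ and $t\circ g=j\circ a$. Since $a$ is invertible in $\eu$, the first arrow becomes a split monomorphism there, with complement $Y$. Hence $l(t)$ is invertible.

Let $M$ be local. By (\ref{elex}), the group $\tm(Y')$ consists of the pairs $(y,v)\in\tm(Y)\oplus\tm(V)$ such that $\tm(g)(y)=\tm(a)(v)$, and $\tm(t)$ is the projection $(y,v)\mapsto y$. This projection is bijective because $\tm(a)$ is.

2. Call $T\in\obj\cu$ {\it effaceable} if every morphism from $T$ to any element of $N$ is annihilated by some admissible morphism. The object $0$ and retracts of effaceable objects are obviously effaceable. So are extensions. Indeed, let $T'\xrightarrow{i}T\xrightarrow{p}T''\to T'[1]$ be distinguished, with $T'$ and $T''$ effaceable, and let $f\in\cu(T,Y)$. Choose an admissible $t'$ with $t'\circ f\circ i=0$. Then $t'\circ f=f''\circ p$ for some $f''$, whose target lies in $N$. If $t''$ is admissible and annihilates $f''$, then $t''\circ t'$ annihilates $f$.

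By (V1), it remains to treat $T=\operatorname{Cone}(s)[k]$, where $s:P\to Q$ belongs to $S$ and $k\in\mathbb{Z}$.

Suppose that $k\ge0$; then $T\in N$. We have $\tm(T)=0$ for every local $M$: if $k>0$ then $h_T=0$, and if $k=0$ then $\tm(T)=\operatorname{Ker}M(s)$ by (\ref{elex}). Thus $T\to0$ is admissible, and it suffices to apply assertion 1 to this morphism and $f$.

Suppose that $k<0$. Consider the distinguished triangle
$$Q[k]\to T\xrightarrow{\partial}P[k+1]\xrightarrow{\pm s[k+1]}Q[k+1].$$
Since $Q[k]\perp Y$, we have $f=g\circ\partial$ for some $g\in\cu(P[k+1],Y)$. If $k<-1$ then $g=0$, and we take $t=\id_Y$. If $k=-1$ then assertion 1 gives an admissible $t$ with $t\circ g=j\circ s$ for some $j$; hence $t\circ f=j\circ s\circ\partial=0$.

3. Complete an object $q$ of $W_Y$ to a distinguished triangle $T\xrightarrow{f}Y\xrightarrow{q}Z\to T[1]$. Then $l(T)\cong0$, so $t\circ f=0$ for some admissible $t$. Hence $t$ factors through $q$, which is the cofinality in question. Now apply (V2).
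\end{proof}

\begin{rema}
The two essential cases in the proof of assertion 2 have a simple meaning. For $k=-1$ we adjoin to $h_Y$ a fraction $g\circ s^{-1}$. For $k=0$ we kill an element $y\in h_Y(Q)$ that satisfies $y\circ s=0$. These are the two operations required to make a module local.
\end{rema}

\subsection{The Yoneda lemma in the quotient, and the universal property}\label{suniv}

For $Y\in\obj\au$ let $e_Y$ be the $\au$-module $X\mapsto\hu(uX,Y)=\eu(X,Y)$.

\begin{coro}\label{cyon}
For any $Y\in\obj\au$ and any local $M$, evaluation at $\id_Y$ is a bijection $\nat(e_Y,M)\to M(Y)$.
\end{coro}

\begin{proof}
By (\ref{ecolim}) we have $e_Y\cong\varinjlim_{J_Y}h_{Y'}$, and so $\nat(e_Y,M)\cong\varprojlim_{J_Y}\tm(Y')$. The object $\id_Y$ is initial in $J_Y$, and all the maps $\tm(t):\tm(Y')\to\tm(Y)$ are bijective by the definition of admissibility. Hence the limit projects bijectively onto $\tm(Y)\cong M(Y)$. This projection is the evaluation at $\id_Y$.
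\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
The functor $u$ inverts $S$; hence so does any functor of the form $G\circ u$.

Conversely, let $F$ be additive and invert $S$. Then for each $Y\in\obj\au$ the module $M_Y=\au'(F(-),F(Y))$ is local. By Corollary \ref{cyon}, there is exactly one transformation $\gamma_Y:e_Y\to M_Y$ that sends $\id_Y$ to $\id_{F(Y)}$.

If $F=G\circ u$ then $G$ preserves finite direct sums, and so it is additive. The rule $\phi\mapsto G(\phi)$ is then a transformation $e_Y\to M_Y$ that sends $\id_Y$ to $\id_{F(Y)}$. Thus the only candidate for $G$ is given by
$$G(Y)=F(Y),\qquad G(\phi)=\gamma_Y(\phi)\quad\text{for }\phi\in\hu(X,Y).$$

We check that these formulas define a functor. They preserve identities. For $\psi\in\hu(Y,Z)$, the two transformations $e_Y\to M_Z$ given by $\phi\mapsto G(\psi\circ\phi)$ and $\phi\mapsto G(\psi)\circ G(\phi)$ both send $\id_Y$ to $G(\psi)$. By Corollary \ref{cyon} they coincide, so $G$ respects compositions. Finally, for $f\in\au(X,Y)$ the naturality of $\gamma_Y$ gives $G(u(f))=\gamma_Y(\id_Y)\circ F(f)=F(f)$.
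\end{proof}

\subsection{A comparison with earlier proofs}\label{scomp}

\begin{rema}
1. The proof of Theorem 0.1 in \cite{bos} has five stages.
\begin{itemize}
\item Objects of $\du$ are given weak weight decompositions by means of the $3\times3$ lemma (Proposition 2.1.3(1) of ibid.).
\item Roofs are shortened by two applications of the octahedral axiom (Proposition 2.1.3(2)).
\item The functor $G$ is constructed from $K^b(F)$ (Proposition 2.2.2(3)).
\item Short roofs are rewritten as zig-zags in $\au$ (Proposition 3.1.2).
\item The denominators of these zig-zags are identified with triangular matrices, which are then factored; this gives the uniqueness of $G$ (Remark 3.1.3(2) and Propositions 3.1.4--3.1.5).
\end{itemize}
For a general weight structure the functor $K^b(F)$ is not available, and the weak weight complex functor of \cite{bws} is used in its place.

None of these stages occurs above. We never have to sort the ``cells'' of an object of $\du$ by degree, because effaceability passes to arbitrary extensions. We never have to describe a denominator, because admissibility is defined by the very property that we use. The octahedral axiom enters \S\S\ref{sadm}--\ref{suniv} only through the construction of Verdier quotients.

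2. Theorems 3.1.3 and 3.2.2 of \cite{bosp} extend the results of \cite{bos} to localizations that respect infinite coproducts; see also Theorem 3.1 of \cite{bok}, which is deduced from them. That work also relies on weak weight decompositions and weight complexes. We do not discuss the coproduct versions here.

3. The arguments of \cite{nr} and \cite{dwy} take place in an unbounded derived category, and use Bousfield localization and the standard $t$-structure. To return to the quotient of the category of bounded complexes one needs the Neeman--Thomason localization theorem. Derived localizations of differential graded algebras (see \cite{bcl}) give another approach, which requires their homotopy theory. These tools are not available in an arbitrary triangulated category; in our proof their role is played by Proposition \ref{pkey}.

4. The calculations of \cite[\S3]{bos} also produce explicit matrix formulas for $\au[S^{-1}]_{add}$. These formulas are not part of the theorems considered here, and we do not reprove them.
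\end{rema}

\section{On the descent of weight structures}\label{sws}

Now we answer question (ii). The two substantial points, orthogonality in $\eu$ and the universal property of $\hu$, were settled in \S\ref{smain}. The remaining arguments are standard (cf.\ \S\S1.3, 4.3, and 8.1 of \cite{bws}); we include them to keep the note self-contained.

\subsection{Weight structures: a recollection}

\begin{defi}
1. A {\it weight structure} $w$ on $\cu$ consists of two classes of objects $\cu_{w\le0}$ and $\cu_{w\ge0}$, closed under retracts. Writing $\cu_{w\le i}=\cu_{w\le0}[i]$ and $\cu_{w\ge i}=\cu_{w\ge0}[i]$, one requires that
$$\cu_{w\le0}\subset\cu_{w\le1},\qquad\cu_{w\ge1}\subset\cu_{w\ge0},\qquad\cu_{w\le0}\perp\cu_{w\ge1},$$
and that every object be an extension of an element of $\cu_{w\ge1}$ by an element of $\cu_{w\le0}$.

After shifting, for all $Z\in\obj\cu$ and $k\in\mathbb{Z}$ we get a distinguished triangle $X\to Z\to Y\to X[1]$ with $X\in\cu_{w\le k}$ and $Y\in\cu_{w\ge k+1}$. We call it a {\it $k$-decomposition} of $Z$.

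2. Put $\cu_{[m,n]}=\cu_{w\ge m}\cap\cu_{w\le n}$ and $\cu_{w=n}=\cu_{[n,n]}$. The {\it heart} $\hw$ is the subcategory with objects $\cu_{w=0}$. The weight structure is {\it bounded} if each object lies in some $\cu_{[m,n]}$. An exact functor is {\it weight-exact} if it respects both defining classes.

3. The {\it small envelope} of an additive category $\hu$ is the full subcategory of its idempotent completion formed by those $Z$ for which $Z\oplus P\cong Q$ for some $P,Q\in\obj\hu$.
\end{defi}

For classes of objects $P,Q$ let $P*Q$ be the class of extensions of elements of $Q$ by elements of $P$. This operation is associative by the octahedral axiom.

\begin{pr}\label{pw}
Let $w$ be a weight structure on $\cu$.

1. We have $\cu_{w\le0}={}^\perp\cu_{w\ge1}$ and $\cu_{w\ge0}=(\cu_{w\le-1})^\perp$. In particular, both classes are closed under extensions.

2. Let $X\to Z\to Y\to X[1]$ be a $k$-decomposition. If $Z\in\cu_{w\ge k}$ then $X\in\cu_{w=k}$. If $Z\in\cu_{w\le n}$ for some $n>k$ then $Y\in\cu_{[k+1,n]}$.

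3. For $m\le n$ we have $\cu_{[m,n]}=\cu_{w=m}*\dots*\cu_{w=n}$. In particular, the elements of $\cu_{[0,1]}$ are the cones of $\hw$-morphisms.
\end{pr}

\begin{proof}
1. If $Z\perp\cu_{w\ge1}$ then the arrow $Z\to Y$ in a $0$-decomposition vanishes. Hence $Z$ is a retract of $X\in\cu_{w\le0}$. The opposite inclusion is an axiom, and the second equality is dual.

2. The object $X$ is an extension of $Z$ by $Y[-1]$, and $Y$ is an extension of $X[1]$ by $Z$. Apply assertion 1.

3. The inclusion ``$\supset$'' follows from assertion 1. For the other one, take an $m$-decomposition, apply assertion 2, and use induction on $n-m$.
\end{proof}

\subsection{The weight structure on the quotient, and its heart}

Let $w$ be a weight structure on $\cu$, and let $\du$ be generated by a set $B\subset\cu_{[0,1]}$. Choose any $S\subset\mo(\hw)$ such that $B$ consists of cones of elements of $S$; this is possible by Proposition \ref{pw}(3). Let $\hu$ be the full subcategory of $\eu=\cu/\du$ on $\cu_{w=0}$.

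\begin{theo}\label{tw}
1. The Karoubi-closures of $\cu_{w\le0}$ and $\cu_{w\ge0}$ in $\eu$ form a weight structure $v$. It is the only weight structure on $\eu$ for which $l$ is weight-exact.

2. For any full additive $\au\subset\hw$ with $S\subset\mo(\au)$, the functor $l$ identifies $\au[S^{-1}]_{add}$ with the full subcategory of $\eu$ on $\obj\au$. In particular, $\hu\cong\hw[S^{-1}]_{add}$.

3. The heart of $v$ is the Karoubi-closure of $\hu$ in $\eu$.

4. If $w$ is bounded then so is $v$, and the heart of $v$ is equivalent to the small envelope of $\hu$.
\end{theo}

\begin{proof}
1. All the axioms except orthogonality are inherited from $\cu$ or hold by construction. By Proposition \ref{pw}(1), we may take $\au=\hw$ and $N=\cu_{w\ge0}$ in \S\ref{sadm}. For $X\in\cu_{w\le-1}$ and $Y\in N$ every term of the colimit (\ref{ecolim}) is zero. Hence $\eu(X,Y)=0$, and this vanishing passes to retracts.

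If $l$ is also weight-exact for a weight structure $v'$, then both classes of $v$ are contained in the corresponding classes of $v'$. Proposition \ref{pw}(1) gives the reverse inclusions.

2. Since $\au$ is negative, this is Theorem \ref{tmain}.

3. Retracts of objects of $\hu$ clearly lie in $\eu_{v=0}$. Conversely, let $Z\in\eu_{v=0}$. In $\cu$, choose a $0$-decomposition of $Z$ and then a $(-1)$-decomposition of its first term:
$$X\xrightarrow{p}Z\to Y\to X[1],\qquad X'\to X\to X_0\to X'[1].$$
By Proposition \ref{pw}(2), $X_0\in\cu_{w=0}$. In $\eu$ we have $Z\perp Y$ and $X'\perp Z$. Thus $l(p)$ is a split epimorphism that factors through $X_0$, and $Z$ is a retract of $X_0$.

4. The functor $l$ is weight-exact and surjective on objects, so $v$ is bounded. Let $R\subset\eu_{v=0}$ be the class of those $Z\in\obj\eu$ for which $Z\oplus P\cong Q$ for some $P,Q\in\obj\hu$. Split monomorphisms have complements in $\eu$; hence the subcategory with objects $R$ is equivalent to the small envelope of $\hu$. By adding suitable objects of $\hu$ to both sides, one sees that $Z\oplus P\cong Q$ with $P,Q\in R$ also implies $Z\in R$.

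It remains to show that any $Z\in\eu_{v=0}$ belongs to $R$. By Proposition \ref{pw}(3) applied in $\cu$, we have $Z\in R[m]*\dots*R[n]$ for some $m\le0\le n$. Choose $n-m$ minimal, and suppose that $n>0$. There is a distinguished triangle $X\to Z\to Y\to X[1]$ in $\eu$ with
$$X\in R[m]*\dots*R[n-2],\qquad Y\in R[n-1]*R[n]$$
(here $X=0$ if $m=n-1$). As an extension of $X[1]$ by $Z$, the object $Y$ lies in $\eu_{v\le n-1}$. So, in a distinguished triangle $Q[n-1]\to Y\to P[n]\to Q[n]$ with $P,Q\in R$ the middle arrow vanishes. Therefore $Y\oplus P[n-1]\cong Q[n-1]$, and $Y\in R[n-1]$. This contradicts minimality. Hence $n=0$; dually, $m=0$.
\end{proof}

\end{document}
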